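# Optimal Mean Field Annealing of the SK Model by Memoryless Sequential Suzuki-Kubo Sweeps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best response function and reaction field for Suzuki-Kubo type annealing of the Sherrington-Kirkpatrick (SK) spin glass. For any fixed number $\tau\ge2$ of sequential sweeps, a rule that stores only the current magnetizations comes arbitrarily close to the best energy reachable with arbitrary local memory. Transverse components therefore give no advantage at any annealing time. In the thermodynamic limit the residual energy per spin is $(\kappa+o(1))/(4\tau)$, where $\kappa\le1$ is an explicit functional of the Parisi order parameter. This is half the smallest residual energy possible for synchronous message passing. With table look-up, any fixed accuracy costs at most $CN^2$ operations for large $N$, with $C$ independent of the accuracy. All results are analytical.

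## I. Introduction

The ground state energy per spin of the SK model [1] converges to $E^0=-P$, where $P=0.76316\ldots$ is given by the Parisi formula [2,3]. Das, Biswas and Chakrabarti [4] estimated it by annealing the Suzuki-Kubo equations [5] with a modified Thouless-Anderson-Palmer (TAP) reaction field [6]. Their extrapolations lie between $-0.7623$ and $-0.7629$, at cost $N^3$, and show no benefit from a transverse field. That evidence is numerical. Related analog solvers have been studied by dynamical mean field theory [7].

Rigorous guarantees are known for incremental message passing [8,9] and Hessian ascent [10]. They assume full replica symmetry breaking, which has recently been proved [11,12]. The best running time known to us is due to Herman, Chakrabarti, Kim and Ozgul [13], who reach accuracy $\varepsilon$ with $O(1/\varepsilon)$ matrix-vector products and work $O(N^2/\varepsilon)$. These message passing methods carry auxiliary variables and update all spins simultaneously.

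Here we show that the simple form of the equation in [4] loses nothing once its response function and reaction coefficient are chosen correctly and the spins are updated in sequence. The resulting dynamics is optimal at every finite annealing time. It needs asymptotically half as many passes over the couplings as any synchronous message passing scheme.

The description of an algorithm by a single-spin martingale comes from [8,9], and limits on stable algorithms were proved in [14]. Sequential updates appear in the greedy bound of [15] and in swept message passing [16]. Our backward recursion is related to martingale optimal transport [17].

## II. Mean field equation

Let $J$ be symmetric with zero diagonal and independent $\mathcal N(0,1/N)$ entries above the diagonal. The energy per spin is

$$E(\sigma)=-\frac1N\sum_{i<j}J_{ij}\sigma_i\sigma_j. \tag{1}$$

At temperature $T$ and transverse field $\Gamma$, the longitudinal update of [4] is

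$$m_i\leftarrow \frac{x_i}{\sqrt{x_i^2+\Gamma^2}}\tanh\frac{\sqrt{x_i^2+\Gamma^2}}{T},\qquad x_i=\sum_jJ_{ij}m_j-(1-q)m_i, \tag{2}$$

where $q=N^{-1}\sum_i m_i^2$.

We assign each spin, independently and uniformly, to one of $L$ groups. There are $K=\tau L$ steps, and step $n$ acts on group $n \bmod L$. Initially $m=0$. Step 1 gives the spins of the first group independent values from a law $\nu$. Each later step sets, for $i$ in the active group,

$$m_i\leftarrow f_n\Big(\sum_{j\notin \text{group of } i}J_{ij}m_j-\lambda_n m_i\Big). \tag{3}$$

Spins in one group do not see each other, so they can be overwritten one at a time. A sweep of $L$ steps is one pass over $J$, whatever the value of $L$.

**Competing schemes.** In a *$(\tau,L)$-scheme*, each spin has an independent square-integrable random label, with a common law, that includes its group. At step $n$, each active spin emits a fixed finite number of real messages. Message vectors are zero outside the active group. A message of spin $i$ is a fixed function of

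- its label and its earlier messages, and
- the values $(Ju)_i$ for all message vectors $u$ of earlier steps.

The output $\sigma_i\in[-1,1]$ is one of its last messages. The functions have at most linear growth and are continuous almost everywhere under the limiting law of their arguments, given in Lemma 1. The case $L=1$ is synchronous message passing with arbitrary memory.

**The variational problem.** A *plan* specifies, for each group, variables $(m_n,\xi_n)$ adapted to a filtration $\mathcal F_n$, where $n$ runs over the steps of that group. For $n\le0$ we put $m_n=0$ and take $\mathcal F_n$ trivial. We require that $m_n\in[-1,1]$ is a martingale and that $\xi_n$ is standard Gaussian and independent of $\mathcal F_{n-L}$. Define

$$\Delta_n=m_n-m_{n-L},\qquad w_n=\mathbb E\Delta_n^2,\qquad c_n=\mathbb E\Delta_n\xi_n,$$

$$v_n=\frac1L\sum_{j=1}^{L-1}w_{n-j},\qquad v_n^+=\frac1L\sum_{j=1}^{L}w_{n-j},$$

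$$e_{\tau,L}=\max_{\rm plans}\frac1L\sum_{n=1}^Kc_n\sqrt{v_n},\qquad e^+_{\tau,L}=\max_{\rm plans}\frac1L\sum_{n=1}^Kc_n\sqrt{v^+_n}. \tag{4}$$

In the natural filtration, the constraints are linear and weakly closed conditions on a tight family of laws. The attainable vectors $(c,w)$ thus form a compact convex set, and the maxima exist. Changing the sign of $\xi_n$ lets us assume $c_n\ge0$. Since $c_n\le\sqrt{w_n}$ and $\sum_n w_n\le L$,

$$0\le e^+_{\tau,L}-e_{\tau,L}\le \frac1L\sum_n\sqrt{w_nw_{n-L}/L}\le L^{-1/2}. \tag{5}$$

**Theorem 1.** *Fix $\tau\ge2$ and let $N\to\infty$.*

*(a) For each $L\ge2$ there are a law $\nu$, odd nondecreasing functions $f_n$ and numbers $\lambda_n\ge0$, all independent of $N$ and $J$, such that (3) ends at $\sigma\in\{-1,1\}^N$ with $E(\sigma)\to-e_{\tau,L}$ in probability.*

*(b) For each $L\ge1$, the energy of every $(\tau,L)$-scheme converges in probability to a value at least $-e^+_{\tau,L}$.*

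**The Parisi solution.** The zero temperature formula [3] reads $P=\Phi(0,0)-\frac12\int_0^1t\gamma(t)\,dt$. Here $\gamma\ge0$ is the integrable nondecreasing minimizer, and

$$\Phi_t+\tfrac12\big(\Phi_{xx}+\gamma\Phi_x^2\big)=0,\qquad \Phi(1,x)=|x|.$$

One has $|\Phi_x|\le1$, and the higher $x$-derivatives are bounded for $t\le s<1$. Let $W$ be a Brownian motion, let $dX=\gamma\Phi_x(t,X)\,dt+dW$ with $X_0=0$, and put $M_t=\Phi_x(t,X_t)$.

We use the result of [12] that $\gamma$ is smooth and strictly increasing on $[0,1)$, with $\gamma(0)=0$ and $\mathbb EM_t^2=t$. Itô's formula then gives $dM=\Phi_{xx}\,dW$ and $\mathbb E\Phi_{xx}^2=1$. The function $a(t)=\mathbb E\Phi_{xx}(t,X_t)\ge0$ satisfies [9]

$$a(0)=1,\qquad a'=-\gamma,\qquad \int_0^1a\,dt=P. \tag{6}$$

Consequently

$$\kappa:=\Big(\int_0^1\sqrt{\gamma}\,dt\Big)^2\le\int_0^1\gamma\,dt\le1 .$$

**Theorem 2.** *As $\tau\to\infty$, uniformly in $L\ge1$,*

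$$P-e^+_{\tau,L}=\Big(1+\frac1L\Big)\frac{\kappa+o(1)}{4\tau}. \tag{7}$$

Taking $L=\tau^3$ in (5) and (7) gives our main conclusion.

**Corollary.** *The memoryless dynamics (3) attains*

$$\lim_{N\to\infty}E(\sigma)-E^0=\frac{\kappa+o(1)}{4\tau}\le\frac{1+o(1)}{4\tau}.$$

*No $(\tau,L)$-scheme has a smaller leading term. Every synchronous scheme leaves at least $(\kappa-o(1))/(2\tau)$.*

## III. Analytical study

### A. Thermodynamic limit

We need the standard state evolution [18] in a form that allows jumps. List the message vectors as $u^1,u^2,\ldots$, and put $y^k=Ju^k$.

Define limiting variables recursively. The variable $U^k$ is the given function of a label $\omega$ and of the earlier $U$'s and $Y$'s. The $G^k$ are centered, jointly Gaussian and independent of $\omega$, with $\mathbb EG^kG^l=\mathbb EU^kU^l$. Finally,

$$Y^k=G^k+\sum_{l<k}b_{kl}U^l, \tag{8}$$

where $\sum_l b_{kl}G^l$ is the orthogonal projection of $U^k$ on the span of the earlier $G$'s. Write $S$ for the linear isometry $U^k\mapsto G^k$.

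**Lemma 1.** *The empirical law of labels, messages and products converges in probability, in quadratic Wasserstein distance, to the law of $(\omega,U,Y)$. The limit is unchanged by errors of vanishing mean square in the messages or products. If $\sigma$ is a linear combination of messages with limit $U$, then $-E(\sigma)\to\mathbb E[U\,SU]$.*

*Proof.* Use the normalized inner product on $\mathbb R^N$. An almost everywhere continuous map of linear growth preserves Wasserstein convergence. It also preserves $o(1)$ mean square distance from a convergent array. Since $\|J\|\le3$ with high probability, induction gives the statement about errors.

We may therefore replace $J$ by a GOE matrix $A$, because the added diagonal has vanishing norm. We may also omit products in directions whose norm tends to zero.

Suppose convergence holds before the $k$-th product. Subtract from $u^k$ its limiting projection on the earlier messages, leaving a vector $r$ with limit $R$. Let $z^j$ be an orthonormal basis of the directions already multiplied, with limits $\zeta^j$. Gaussian conditioning gives

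$$Ar=\sum_jz^j\langle Az^j,r\rangle+\|r\|\,g+o(1),$$

where $g$ has fresh independent standard Gaussian entries. Since $R$ is orthogonal to the earlier $U$'s, we have $\langle Az^j,r\rangle\to\mathbb E[R\,S\zeta^j]$. This is (8).

Equation (8) implies $\mathbb EU^kY^l=\mathbb EU^kG^l+\mathbb EG^kU^l$, which gives the energy. ∎

### B. Classical annealing

We prove Theorem 1(a). Fix a plan maximizing $e_{\tau,L}$, whose value is positive.

**No step is idle.** We claim that $v_n>0$ for all $n\ge2$.

First suppose that $n\ge2$, $v_n=0$ and $w_n>0$. Conditionally on the past, replace $\xi_n$ by a Gaussian coupled monotonically to $\Delta_n$. This makes $c_n>0$ and does not change the objective. Now mix in, with weight $p$, a plan having all $w_k>0$ and all $c_k\ge0$. The $n$-th term gains order $\sqrt p$, while the others lose $O(p)$. This contradicts maximality. Hence, at every maximizer,

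$$n\ge2,\quad v_n=0\quad\Longrightarrow\quad w_n=0. \tag{9}$$

So $v_n=0$ forces all subsequent increments to vanish. In particular $w_1>0$. If $w_K=0$, delaying the whole plan by one step would give a maximizer with $v_2=0$ and $w_2>0$, contradicting (9). Thus $w_K>0$, and the claim follows.

**Linearization.** Put $\alpha_n=c_n/\sqrt{v_n}$ for $2\le n\le K$, and $\alpha_n=0$ for $n>K$. Set

$$\lambda_n=\frac1L\sum_{j=1}^{L-1}\alpha_{n+j},\qquad g_n=\lambda_n-\lambda_{n+L},\qquad Z_n=\sqrt{v_n}\,\xi_n. \tag{10}$$

The attainable set is convex, so our plan also maximizes the linearization of (4) at that plan. With $v_n$ and $\lambda_n$ held fixed, each group therefore maximizes

$$\mathbb E\sum_n\big(Z_n\Delta_n+\tfrac12\lambda_n\Delta_n^2\big)=\mathbb E\sum_n\big(Z_n\Delta_n+\tfrac12g_nm_n^2\big), \tag{11}$$

where the sums run over its own steps.

**Backward recursion.** Set $\Lambda_n=0$ for $n>K-L$. Going backwards, define

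$$\Psi_n(x)=\max_{|m|\le1}\big[mx+\tfrac12g_nm^2-\Lambda_n(m)\big],$$

and, for $n>L$,

$$\Theta_n(x)=\mathbb E\Psi_n(x+Z_n),\qquad \Lambda_{n-L}(m)=\sup_x\,[mx-\Theta_n(x)].$$

Each $\Psi_n$ is even and convex, and $\Psi_n(x)-|x|$ is bounded. Since $v_n>0$, the function $\Theta_n'$ is a smooth increasing bijection from $\mathbb R$ to $(-1,1)$. Thus $\Lambda_{n-L}$ is continuous on $[-1,1]$, and its derivative $(\Theta_n')^{-1}$ diverges at both ends.

Put $f_n=\Psi_n'$, taking the mean of the one-sided derivatives at jumps. Except at countably many $x$, the unique maximizer in $\Psi_n(x)$ is $f_n(x)$. In the last sweep $g_n=\lambda_n\ge0$, so $f_n=\operatorname{sign}$.

For any plan, any $n>L$ and any $x$, the martingale property gives

$$\mathbb E\big[Z_n\Delta_n+\tfrac12g_nm_n^2-\Lambda_n(m_n)\,\big|\,\mathcal F_{n-L}\big]\le\Theta_n(x)-xm_{n-L}. \tag{12}$$

The infimum of the right side is $-\Lambda_{n-L}(m_{n-L})$. For $|m_{n-L}|<1$, it is attained at $x_{n-L}:=\Lambda_{n-L}'(m_{n-L})$. Equality then holds precisely when

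$$m_n=f_n(x_{n-L}+Z_n). \tag{13}$$

This choice is admissible, because its conditional mean is $\Theta_n'(x_{n-L})=m_{n-L}$.

Summing (12), the objective (11) is at most $\mathbb E\Psi_n(Z_n)$, where $n\le L$ is the first step of the group. For $2\le n\le L$, the bound is attained by starting with (13) and $x_{n-L}=0$. For $n=1$, it is attained by a symmetric law on the maximizers in $\Psi_1(0)$.

Our maximizing plan must therefore attain equality at every step. Before the last sweep, the maximizers in $\Psi_n$ are interior. By induction the plan obeys (13) for all $n\ge2$, and the first order condition gives

$$x_n=x_{n-L}+Z_n+g_nm_n\qquad(1\le n\le K-L).$$

Summation by parts, with $\equiv$ denoting congruence modulo $L$, yields

$$x_{n-L}+Z_n=h_n-\lambda_nm_{n-L},\qquad h_n:=\sum_{k\le n,\ k\equiv n}Z_k+\sum_{k<n,\ k\equiv n}\lambda_k\Delta_k. \tag{14}$$

**The reaction field.** Let $\nu$ be the law of $m_1$, and run (3). It remains to show that $h_n$ is the limit of the actual local field in (3).

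Take as message $u^n$ the change of the magnetization vector at step $n$. We prove by induction that $U^n=\mathbf 1_n\Delta_n$. Here $\mathbf 1_n$ indicates the active group, and the plan is driven by $Z_n=\sum_{j=1}^{L-1}G^{n-j}$.

Suppose this holds before step $n$. Different groups have disjoint supports, and increments within a group are orthogonal. The earlier $G^k$ are therefore independent, with variances $w_k/L$. This gives the required laws for the $Z_k$.

For $l\le k-L$, the martingale property gives $\mathbb EU^kG^l=0$. For $k-L<l<k$, Gaussian regression on $Z_k$ gives

$$\mathbb EU^kG^l=\frac1L\,\mathbb E[\Delta_kZ_k]\,\frac{w_l/L}{v_k}=\frac{\alpha_k}L\,\mathbb E(G^l)^2 .$$

Thus (8) becomes

$$Y^k=G^k+\frac{\alpha_k}L\sum_{j=1}^{L-1}U^{k-j}.$$

The field in (3) is the sum of $Y^k$ over $k<n$ with $k\not\equiv n$. On the active group, the Gaussian terms give the first sum in $h_n$. An earlier increment $\Delta_k$ of that group has coefficient $L^{-1}\sum_{j=1}^{L-1}\alpha_{k+j}=\lambda_k$. The field is therefore exactly $h_n$.

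By (14), the update (3) is (13). Its argument has a density, so the jumps of $f_n$ are allowed in Lemma 1. This closes the induction. The final spins are signs, and

$$-E(\sigma)\to\sum_{k,l}\mathbb EU^kG^l=\frac1L\sum_k\alpha_kv_k=e_{\tau,L}.\qquad ∎$$

The optimal reaction coefficient (10) has a simple meaning: it is the mean susceptibility of the other spins during the *coming* sweep.

### C. Quantum and mixed annealing

We prove Theorem 1(b). Consider any $(\tau,L)$-scheme in the limit of Lemma 1, with output $\sigma$.

We define $\sigma$-fields $\mathcal H_n$ and variables $D_n$ recursively. Let $\mathcal H_n$ be generated by $\omega$ and by the images under $S$ of all messages and all $D_k$ from steps before $n$. Put

$$D_n=\mathbf 1_n\big(\mathbb E[\sigma|\mathcal H_n]-\mathbb E[\sigma|\mathcal H_{n-L}]\big),$$

omitting the second term for $n\le L$. Extend the isometry $S$ to $D_n$, using a fresh Gaussian for the component orthogonal to its current domain.

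By (8), the messages of step $n$ are $\mathcal H_n$-measurable. In particular $\sigma=\sum_nD_n$.

The variable $D_n$ is orthogonal to all earlier messages and all earlier $D_k$. Indeed, those of other groups have disjoint support, and those of its own group are $\mathcal H_{n-L}$-measurable. Hence the Gaussian $SD_n$ is independent of $\mathcal H_n$.

It follows that $\mathbb E[D_n\,SD_k]=0$ for $k\ge n$. The same holds for $k<n-L$, since $SD_k$ is then $\mathcal H_{n-L}$-measurable. Therefore

$$\mathbb E[\sigma\,S\sigma]=\sum_n\mathbb E[D_nZ_n],\qquad Z_n=\sum_{j=1}^LSD_{n-j}. \tag{15}$$

Condition on the group, and set $m_n=\mathbb E[\sigma|\mathcal H_n]$. Then $Z_n$ is Gaussian, has variance $v_n^+$, and is independent of $\mathcal H_{n-L}$. Put $\xi_n=Z_n/\sqrt{v_n^+}$, or take a fresh Gaussian if $v_n^+=0$. Multiplying all $m_n$ and $\xi_n$ by one independent random sign centers the first increment and produces a plan. The value (15) is $L^{-1}\sum_nc_n\sqrt{v_n^+}\le e^+_{\tau,L}$. ∎

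The bound covers transverse magnetizations, Bloch vectors and momenta, since these are local memory. It also covers Eq. (2) for any schedule with $T+\Gamma>0$. There $q$ converges to a constant at each step, and replacing it by that constant causes a vanishing error. By (5), none of these additions gains more than $L^{-1/2}$ over the scalar rule (3).

### D. Residual energy

We prove the two bounds in Theorem 2.

**Upper bound.** Let $\psi\ge0$ be Lipschitz, supported in $[0,x_0]$ with $x_0<1$, and normalized by $\int\psi^2=1$. Put $\phi(x)=\int_0^x\psi^2$ and $s_n=\phi(n/K)$. Use the plan

$$m_n=M_{s_n},\qquad \xi_n=\frac{W_{s_n}-W_{s_{n-L}}}{\sqrt{s_n-s_{n-L}}},$$

with a fresh Gaussian when the interval is empty. Then $w_n=s_n-s_{n-L}$ and $c_n=\bar a_n\sqrt{w_n}$. Here $\bar a_n$ is the mean of $a$ on $[s_{n-L},s_n]$, or $a(s_n)$ if that interval is a point.

For large $\tau$, all increments in the last sweep vanish, and (6) gives $L^{-1}\sum_n\bar a_nw_n=P$. The shortfall of this plan from $P$ is thus

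$$\frac1{2L}\sum_n\bar a_n\Big[(w_n-v_n^+)+\big(\sqrt{w_n}-\sqrt{v_n^+}\big)^2\Big]. \tag{16}$$

Both $\tau w_n$ and $\tau v_n^+$ are averages of $\psi^2$ over points within $2/\tau$ of $n/K$. Their square roots equal $\psi(n/K)+O(1/\tau)$. The squared terms in (16) therefore contribute $O(\tau^{-2})$.

The partial sums of the other terms are

$$\frac1L\sum_{k\le n}(w_k-v_k^+)=\frac1{L^2}\sum_{j=0}^{L-1}(L-j)w_{n-j}=\frac{1+1/L}{2\tau}\,\psi(n/K)^2+O(\tau^{-2}).$$

They vanish at $n=0$ and $n=K$. The $\bar a_n$ decrease, have total variation at most one, and approximate $a(\phi(n/K))$ uniformly. Summation by parts and $a'=-\gamma$ show that (16) equals

$$\frac{1+1/L}{4\tau}\Big(\int_0^1\gamma(\phi)\,\phi'^2\,dx+o(1)\Big), \tag{17}$$

uniformly in $L$.

It remains to choose $\phi$. Take $p=\sqrt{\kappa/\gamma}$ on $[\delta,1-\delta]$. Continue it continuously by multiples of $t^{2/3}$ and $(1-t)^{2/3}$ on the two end intervals. As $\delta\to0$, monotonicity and integrability of $\gamma$ give

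$$\int_0^1\frac{dt}p\to1,\qquad\int_0^1\gamma p\,dt\to\kappa.$$

Multiply $p$ by a constant close to one so that $x_0:=\int dt/p<1$. Let $\phi$ be the inverse of $t\mapsto\int_0^tds/p(s)$, continued by one beyond $x_0$. Then $\psi=\sqrt{\phi'}$ is linear near both endpoints of its support, and is Lipschitz. The integral in (17) equals $\int\gamma p\,dt$, which is arbitrarily close to $\kappa$.

**Lower bound.** Take a maximizing plan for $e^+_{\tau,L}$. We may assume that its final values are $\pm1$, since an additional mean-preserving randomization leaves $c$ unchanged and increases $w$.

Put $t_n=L^{-1}\sum_{k<n}w_k$. Then $t_n-t_{n-L}=v_n^+$ and $t_{K+1}=1$. For each group $b$, construct a Brownian motion $W$ on $[0,1]$ with

$$W_{t_n}-W_{t_{n-L}}=\sqrt{v_n^+}\,\xi_n$$

at its steps, using independent bridges and an independent continuation. Reveal $(m_n,\xi_n)$ at time $t_n$. The process $W$ remains a Brownian motion in this filtration.

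Let $\sigma$ be the final value of the group. Let $u_t$ be its conditional expectation at time $t$, and put $Q_b(t)=\mathbb Eu_t^2$. The average of $\mathbb E\sigma W_1$ over the groups is $e^+_{\tau,L}$.

Following the control representation of [3], set $\hat X_t=W_t+\int_0^t\gamma u\,ds$. Itô's formula gives

$$\mathbb E|\hat X_1|=\Phi(0,0)+\frac12\int_0^1\gamma\,Q_b\,dt-\frac12\mathcal R_b,$$

where

$$\mathcal R_b=\int_0^1\gamma\,\mathbb E\big(u_t-\Phi_x(t,\hat X_t)\big)^2dt .$$

Also $\mathbb E|\hat X_1|\ge\mathbb E\sigma\hat X_1=\mathbb E\sigma W_1+\int\gamma Q_b\,dt$. Hence

$$P-\mathbb E\sigma W_1\ge\frac12\int_0^1\gamma\,(Q_b(t)-t)\,dt+\frac12\mathcal R_b. \tag{18}$$

For $t\in[t_n,t_{n+1})$, put $r(t)=t_{n+1}$. Let $l_b(t)\le t$ be the latest step time of group $b$, or zero if there is none. The definition of $t_{n+1}$ gives $L^{-1}\sum_bQ_b(l_b(t))=r(t)$. Averaging (18) over groups,

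$$2(P-e^+_{\tau,L})\ge\int_0^1\gamma\,(r(t)-t)\,dt+\frac1L\sum_b\int_0^1\gamma\,\big[Q_b(t)-Q_b(l_b(t))\big]dt+\frac1L\sum_b\mathcal R_b. \tag{19}$$

All three terms are nonnegative. Let $\tau\to\infty$ with any choice of $L=L(\tau)$. By the upper bound, all three tend to zero.

*First term.* Since $\gamma>0$ on $(0,1)$, the mesh of the partition $(t_n)$ tends to zero. By monotonicity of $\gamma$ and the Cauchy-Schwarz inequality, the first term is at least

$$\frac12\sum_n\gamma(t_n)(t_{n+1}-t_n)^2\ge\frac{\big(\sum_n\sqrt{\gamma(t_n)}\,(t_{n+1}-t_n)\big)^2}{2K}=\frac{\kappa-o(1)}{2\tau L}, \tag{20}$$

where empty intervals are omitted.

*Second term.* Fix $0<s<s'<1$, and drive $X$ and $M$ by the same $W$ as above. On $[0,s']$, Gronwall's inequality gives

$$\int_0^{s'}\gamma\,\mathbb E(u_t-M_t)^2dt\le C_{s'}\mathcal R_b .$$

The process $u-M$ is a martingale, so its second moment is nondecreasing. Hence the group average of $\mathbb E(u_s-M_s)^2$ tends to zero.

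For any partition of $[0,s]$, orthogonality of martingale increments and the Cauchy-Schwarz inequality give

$$\sum\big|\,\mathbb E(\delta u)^2-\mathbb E(\delta M)^2\big|\le2\sqrt{\mathbb E(u_s-M_s)^2}.$$

Thus the total variation of $Q_b(t)-t$ on $[0,s]$ tends to zero on average over groups.

The step times of a group divide $[0,s)$ into at most $\tau+1$ intervals $I=[l,l+|I|)$. Fix $\eta\in(0,1)$, and call $I$ *good* if this variation on $I$ is at most $\eta|I|$. The total length of the other intervals tends to zero on average.

On a good interval, $Q_b(t)-Q_b(l)\ge(t-l-\eta|I|)_+$. This lower bound and $\gamma$ are both nondecreasing. Chebyshev's integral inequality gives

$$\int_I\gamma\,[Q_b(t)-Q_b(l)]\,dt\ge\frac{(1-\eta)^2}2|I|\int_I\gamma\,dt\ge\frac{(1-\eta)^2}2\Big(\int_I\sqrt\gamma\,dt\Big)^2 .$$

Summing over good intervals and averaging over groups, the second term of (19) is at least

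$$\frac{(1-\eta)^2}{2(\tau+1)}\Big(\int_0^s\sqrt\gamma\,dt-o(1)\Big)^2 .$$

Letting $\eta\downarrow0$ and $s\uparrow1$ after $\tau\to\infty$, this is $(\kappa-o(1))/(2\tau)$. Together with (19) and (20), it proves (7). ∎

### E. Algorithmic cost

A direct implementation of (3) costs $O(\tau N^2)$ and stores $N$ numbers besides $J$. As in [8,9,13], we count real arithmetic and evaluation of the instance-independent functions at unit cost, and exclude the construction of those functions. We also allow integer rounding and table access.

**Proposition.** *There is an absolute constant $C$ with the following property. For every fixed $\varepsilon>0$ and all large $N$, at most $CN^2$ operations produce spins with $E(\sigma)\le E^0+\varepsilon$, with probability tending to one.*

*Proof.* Choose $\tau$ and $L$ from the Corollary, so that the limiting residual energy is below $\varepsilon$. Round $J$ to the nearest multiples of $1/(\sqrt N\log N)$, obtaining $\tilde J$. The errors above the diagonal are independent, symmetric and bounded by that spacing. Hence $\|\tilde J-J\|=O(1/\log N)$ with high probability. By Lemma 1, using $\tilde J$ does not change the limiting energy.

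With high probability the entries of $\tilde J$ take at most $3\log^2N$ values. We apply the standard look-up method of [19]. Split each group into strings of at most $\ell=\lfloor\log N/(5\log\log N)\rfloor$ spins. The part of a row belonging to one string has at most $\sqrt N$ possible patterns. One pass over $J$ encodes all these patterns as integers.

After updating a string, tabulate its inner product with every pattern. This costs $O(N^{3/2})$ per sweep in total. Each local field is then a sum of at most $N/\ell+L$ table entries. All the sweeps together cost $O(\tau N^2\log\log N/\log N)=o(N^2)$. ∎

The look-up method also applies to synchronous schemes, and it pays off only at very large $N$. The factor of two in the Corollary does not depend on it.

## IV. Discussion and Conclusion

The Suzuki-Kubo equation with a linear reaction field, updated in sequence, is an optimal form of mean field annealing for the SK model. The reason is that the stationarity condition of the best finite-time plan coincides with the TAP reaction generated by the other spins. This makes stored history unnecessary. It also turns the absence of a mean field quantum advantage, observed in [4], into a theorem for every annealing time.

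Relative to [4], the extrapolated estimates at cost $N^3$ are replaced by proved convergence to the Parisi energy, with a sharp rate and an annealing time independent of $N$. Relative to the rigorous algorithms [8,9,13], the rule needs no auxiliary variables and asymptotically halves the smallest number of passes available to synchronous message passing. With table look-up, its leading cost does not depend on the accuracy.

The results have the following limits.

- We change the response function and the reaction coefficient. We do not decide whether the unmodified linear schedules of [4] converge to $E^0$.
- The optimal functions are specified by (4) and the backward recursion, not in closed form.
- We take $N\to\infty$ before $\tau\to\infty$. The finite-size guarantee of [13] is not superseded, and the scaling at $\tau\propto N$ reported in [4] is not addressed.
- The order $1/\tau$ matches that of [13]. Theorem 2 shows that it cannot be improved within our class, which excludes state-dependent update orders and entangled quantum dynamics.
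- Theorem 2 and its consequences use the full-support theorem of the preprints [12]. Theorem 1 does not.
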